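\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{eucal}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand*{\Q}{\mathbf Q}
\newcommand*{\R}{\mathbf R}
\newcommand*{\Z}{\mathbf Z}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{A version of the Tree Trinity Theorem for surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tutte associated three directed graphs to a three-colored triangulation of the sphere and proved that they have equally many arborescences. On a surface of genus $g$ the three numbers may differ. We show that they are values of a single positive definite binary form of degree $2g$. The form counts arborescences, and it is also the determinant of a pencil of maps into the first homology of the surface. The three sandpile groups turn out to be extensions of a common group by quotients of that homology. On the torus, the square roots of the three numbers are the sides of a triangle whose area is given by a version of Berman's determinant. On the Seifert surface of a special alternating knot, the form is the Alexander polynomial.
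\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine what becomes of Tutte's Tree Trinity Theorem \cite{tutte} when the sphere is replaced by an arbitrary closed oriented surface. A trinity is a triangulation whose points are properly colored red, emerald, and violet. It contains three bipartite graphs, whose duals are balanced directed graphs. Their arborescence numbers $\rho_R$, $\rho_E$, and $\rho_V$ coincide on the sphere. Berman \cite{berman} wrote the common value as a determinant, and K\'alm\'an \cite{kalman} showed that it counts the hypertrees of each of the three bipartite graphs. The latter paper observes that the definitions make sense on other surfaces and leaves that case for future work.

Our main object is a homogeneous integer polynomial $F$, defined on the plane $x+y+z=0$, which we call the trinity polynomial. Its degree is twice the genus, it is positive away from the origin, and
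\[F(0,1,-1)=\rho_R,\qquad F(-1,0,1)=\rho_E,\qquad F(1,-1,0)=\rho_V.\]
Tutte's theorem thus becomes the statement that a form of degree zero is constant. In genus one $F$ is a Euclidean metric, so that $\sqrt{\rho_R}$, $\sqrt{\rho_E}$, and $\sqrt{\rho_V}$ are the sides of a triangle.

The polynomial has a second, homological description. The adjacency matrix of points and white triangles has a finite cokernel $A$ and a kernel $N$ of rank $2g$. Each color gives an embedding of $N$ into the first homology of the surface, and $F$ is $|A|$ times the determinant of the pencil spanned by these embeddings. This relates the three sandpile groups. It also extends Berman's formula, to an identity of Heron's type on the torus and to an inequality in general.

The group $A$ is known from the theory of Latin trades \cite{cw}. For the sphere, it was identified with the sandpile groups by Blackburn and McCourt \cite{bm}; see also \cite{klt}. Barycentric subdivisions of embedded graphs are special trinities, and critical groups in that setting were studied by Merino, Moffatt, and Noble \cite{mmn}. The matrix from which we extract $F$ is a triangle operator in the sense of Dynnikov and Novikov \cite{dn}. To our knowledge, the factorization of its cofactors and the resulting relations between the three colors in positive genus have not been recorded.

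There is a connection to knot theory as well. A plane bipartite graph determines two trinities, one on the sphere and one on the closed-up Seifert surface of its special alternating link. For the second, $F$ is the Alexander polynomial with its trivial factor removed. The scope of this should be stated plainly. The main open problem in the area is Fox's trapezoidal conjecture for arbitrary alternating links (see \cite{cfhkt} for its status), and our results do not advance it. What we prove is a more modest structural theorem, and its proof is elementary.

The paper is organized as follows. Section \ref{sec:prelim} fixes terminology. In Section \ref{sec:poly} we define $F$ and prove the trinity theorem for surfaces. Section \ref{sec:homology} treats sandpile groups and the homological formula, and Section \ref{sec:berman} extends Berman's determinant. Hypertrees and knots are discussed in Section \ref{sec:hyper}.

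\section{Preliminaries}\label{sec:prelim}

Graphs may have loops and multiple edges. For a finite set $S$, we write $\Z^S_0$ for the group of integer vectors indexed by $S$ whose entries sum to zero, and similarly for other coefficient rings.

\subsection{Review of arborescences}
An \emph{arborescence} of a directed graph is a spanning tree in which all arcs point toward a chosen root. Given weights on the arcs, the matrix--tree theorem says that the principal cofactor of the Laplacian at the root is the total weight of the arborescences. Here the weight of a tree is the product of the weights of its arcs.

Suppose that a connected directed graph on the vertex set $S$ is \emph{balanced}, that is, in-degree equals out-degree everywhere. Then the rows as well as the columns of its Laplacian $\Lambda$ sum to zero, so all cofactors agree. Their common value $\rho>0$ is the \emph{arborescence number}. The kernel of $\Lambda$ consists of the constant vectors. The \emph{sandpile group} $\Z^S_0/\im\Lambda$ has order $\rho$. Neither $\rho$ nor the isomorphism type of the group changes if $\Lambda$ is transposed.

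\subsection{Trinities}
Throughout, $\Sigma$ is a closed, connected, oriented surface of genus $g$.

\begin{Def}
A \emph{trinity} on $\Sigma$ is a decomposition of $\Sigma$ into triangular cells, together with a partition of the $0$-cells, or \emph{points}, into sets $R$, $E$, and $V$ (red, emerald, and violet) so that each triangle has one point of each color. An edge receives the color that is missing from its ends. A triangle is \emph{white} if its red, emerald, and violet points follow each other in the positive direction, and \emph{black} otherwise.
\end{Def}

Let $W$ and $B$ be the sets of white and black triangles and put $P=R\cup E\cup V$. The points of $w\in W$ will be denoted by $r(w)$, $e(w)$, and $v(w)$. Every edge lies on one triangle of each kind. Hence crossing the edge of a given color defines bijections
\[p_R,\ p_E,\ p_V\colon W\to B,\]
which we identify with their permutation matrices. If $n=|W|$, then Euler's formula reads
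\begin{equation}\label{eq:euler}
|R|+|E|+|V|=n+2-2g.
\end{equation}

The red edges form a connected bipartite graph $G_R$ on $E\cup V$. Its regions are disks, one around each red point. The dual $G_R^*$ has the vertex set $R$ and, for each $w\in W$, an arc from $r(w)$ to the red point $r'(w)$ of $p_R(w)$. It is balanced because white and black triangles alternate around each point. We write $\rho_R$ for its arborescence number and $K_R$ for its sandpile group. The same notation applies to the other two colors.

Consider the permutations
\[\pi=p_V^{-1}p_R\quad\text{and}\quad\sigma=p_V^{-1}p_E\]
of $W$. The cycles of $\pi$, $\sigma$, and $\pi^{-1}\sigma$ are the sets of white triangles around the emerald, red, and violet points, respectively. A violet edge contains the red point of both of its triangles, so that
\begin{equation}\label{eq:rprime}
r(\pi w)=r'(w).
\end{equation}
Conversely, any two permutations that generate a transitive group arise from a trinity, obtained by gluing triangles as they prescribe.

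\section{The trinity polynomial}\label{sec:poly}

From now on $x$, $y$, and $z$ are variables subject to the relation $x+y+z=0$. Then the rows and columns of
\[\mathscr K=x\,p_R+y\,p_E+z\,p_V\]
sum to zero. Therefore all of its minors of size $n-1$ agree up to sign. Let $D$ be any one of them. It is a binary form of degree $n-1$, and its definition treats the three colors alike.

\begin{thm}\label{thm:main}
For any trinity on a surface of genus $g$, we have
\[D=\pm\,x^{|R|-1}\,y^{|E|-1}\,z^{|V|-1}\,F(x,y,z),\]
where $F$ is a form of degree $2g$ with integer coefficients that is positive at all real points other than the origin. Furthermore,
\[F(0,1,-1)=\rho_R,\qquad F(-1,0,1)=\rho_E,\qquad F(1,-1,0)=\rho_V.\]
\end{thm}

\begin{proof}
Substituting $z=-x-y$ gives
\[-p_V^{-1}\mathscr K=x(1-\pi)+y(1-\sigma).\]
Up to transposition, this is the Laplacian of the directed graph $\Gamma$ on $W$ that has arcs $w\to\pi w$ of weight $x$ and arcs $w\to\sigma w$ of weight $y$. The graph $\Gamma$ is balanced and connected. So for any root $w_0$,
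\begin{equation}\label{eq:arbor}
\pm D=\sum_{T}x^{\#\{\pi\text{-arcs of }T\}}\,y^{\#\{\sigma\text{-arcs of }T\}},
\end{equation}
where $T$ runs over the non-empty set of arborescences of $\Gamma$.

The $\sigma$-arcs form $|R|$ disjoint cycles. In each cycle that misses $w_0$, at least one vertex has to use its $\pi$-arc in $T$. Hence $T$ has at least $|R|-1$ such arcs.

In the case of equality, exactly one vertex $w$ of each such cycle uses its $\pi$-arc, and all remaining vertices except $w_0$ use their $\sigma$-arcs. A selection of this kind leads from every vertex of a cycle to the chosen $w$, or to $w_0$ in the root cycle. It is therefore an arborescence if and only if the arcs $r(w)\to r(\pi w)$ form an arborescence on $R$. By \eqref{eq:rprime}, these are exactly the arcs of $G_R^*$. We obtain
\[\pm D=x^{|R|-1}\big(\rho_R\,y^{n-|R|}+\text{terms divisible by }x\big).\]

By symmetry, $y^{|E|-1}$ and $z^{|V|-1}$ also divide $D$. The linear forms $x$, $y$, and $z$ are primitive and pairwise non-proportional, so the quotient $F$ by the product of the three powers is an integer form. By \eqref{eq:euler} its degree is $(n-1)-(n-1-2g)=2g$. The last display shows that $F(0,1,-1)=\pm\rho_R$, and similarly for the other colors. In particular $F$ has no zero with $xyz=0$ apart from the origin.

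At a real point with $xyz\ne0$, two of the coordinates have the same sign. If these are $x$ and $y$, then $D\ne0$ by \eqref{eq:arbor}. The other cases are symmetric. Thus $F$ has constant sign on the punctured plane, and we choose it to be positive.
\end{proof}

\begin{Def}
We call $F$ the \emph{trinity polynomial}.
\end{Def}

For $g=0$ the form is a constant, which is Tutte's theorem. Notice also that \eqref{eq:arbor} has two siblings, in the variables $y,z$ and $z,x$. They count arborescences in two other directed graphs on $W$, and each of the three generating functions determines the other two.

\begin{cor}\label{cor:triangle}
If $g\ge1$, then $F$ is a product of $g$ positive definite real quadratic forms. In particular for a trinity on the torus, $\sqrt{\rho_R}$, $\sqrt{\rho_E}$, and $\sqrt{\rho_V}$ are the side lengths of a non-degenerate triangle.
\end{cor}

\begin{proof}
A real binary form without real zeros splits into definite quadratic factors. For $g=1$, the three vectors in Theorem \ref{thm:main} are pairwise independent and sum to zero, and $\sqrt F$ is a Euclidean norm.
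\end{proof}

\begin{ex}\label{ex:k33}
Let $W=\Z_3\times\Z_3$ and let $\pi$ and $\sigma$ be the translations by the two generators. This is a trinity on the torus in which all three bipartite graphs are $K_{3,3}$. With $\omega=e^{2\pi i/3}$,
\[\pm D=\frac19\prod_{(j,k)\ne(0,0)}\big(x(1-\omega^j)+y(1-\omega^k)\big)=9x^2y^2(x+y)^2(x^2+xy+y^2).\]
So $F=9(x^2+xy+y^2)$ and the triangle is equilateral with side $3$.
\end{ex}

\begin{ex}\label{ex:map}
Let $G$ be a graph cellularly embedded in $\Sigma$. In its barycentric subdivision, color the vertices of $G$ red, the centers of its regions emerald, and the midpoints of its edges violet. Then $\rho_R$ and $\rho_E$ are the numbers of spanning trees of $G$ and of its dual.

The graph $G_V^*$ is the directed medial graph, in which every out-degree is $2$. By the BEST theorem, $\rho_V$ is its number of Euler tours. These correspond to the spanning subgraphs of $G$ whose regular neighborhood has connected boundary. On the torus such a subgraph is either a spanning tree or the complement of a dual spanning tree. Hence $\rho_V=\rho_R+\rho_E$, and the triangle has a right angle.

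For instance, a bouquet of two loops on the torus, with each loop subdivided into $k$ edges, gives $(\rho_R,\rho_E,\rho_V)=(k^2,1,k^2+1)$. So the triangle can be arbitrarily thin. The one-point join of this graph with its dual has genus two and gives $(k^2,k^2,(k^2+1)^2)$. Thus in higher genus the triangle inequality fails for every fixed positive power of the three numbers.
\end{ex}

\section{Homology}\label{sec:homology}

\subsection{Sandpile groups}
Let $\Z^P_=\subset\Z^P$ consist of the vectors whose entries have the same sum over $R$, over $E$, and over $V$. Define
\[\mu\colon\Z^W\to\Z^P_=,\qquad\mu(w)=r(w)+e(w)+v(w),\]
and put
\[N=\ker\mu\quad\text{and}\quad A=\Z^P_=/\im\mu.\]

Let $\varepsilon^R_w$, $\varepsilon^E_w$, and $\varepsilon^V_w$ be the edges of $w\in W$, oriented so that their sum is $\partial w$. That is, they run from $e(w)$ to $v(w)$, from $v(w)$ to $r(w)$, and from $r(w)$ to $e(w)$. If $u\in N$, then the entries of $u$ sum to zero around every point, so $\sum_wu_w\varepsilon^R_w$ is a cycle. Taking its homology class defines a map
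\[\varphi_R\colon N\to H_1(\Sigma;\Z).\]
The maps $\varphi_E$ and $\varphi_V$ are analogous. The three cycles add up to the boundary of $\sum_w u_ww$, hence
\begin{equation}\label{eq:sum}
\varphi_R+\varphi_E+\varphi_V=0.
\end{equation}

\begin{thm}\label{thm:exact}
For each color $c\in\{R,E,V\}$ there is an exact sequence
\[0\longrightarrow N\xrightarrow{\ \varphi_c\ }H_1(\Sigma;\Z)\longrightarrow K_c\longrightarrow A\longrightarrow0.\]
In particular $A$ is finite, $N$ has rank $2g$, and $\rho_c=|A|\cdot|\det\varphi_c|$.
\end{thm}

\begin{proof}
It suffices to treat $c=R$. Identify the group of $1$-chains of $G_R$ with $\Z^W$ by $\varepsilon^R_w\leftrightarrow w$. The subgroup $Z$ of cycles consists of those $u$ for which $\mu(u)$ vanishes on $E\cup V$. On $Z$, therefore, $\mu$ is given by $w\mapsto r(w)$. It takes values in $\Z^R_0$ and its kernel is $N$.

The region of $G_R$ around $r\in R$ has the boundary
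\[\partial r=\sum_{r(w)=r}w-\sum_{r'(w)=r}w,\]
and $H_1(\Sigma;\Z)=Z/\partial\Z^R$. As $G_R^*$ is balanced,
\[\mu(\partial r)=\sum_{r'(w)=r}\big(r-r(w)\big).\]
So $\Lambda=\mu\partial$ is the Laplacian of $G_R^*$, and $\mu$ induces a map $\bar\mu\colon H_1(\Sigma;\Z)\to K_R$.

If $u\in Z$ satisfies $\mu(u)=\Lambda h$, then $u-\partial h\in N$. Hence the kernel of $\bar\mu$ is $\varphi_R(N)$. If $u\in N$ and $u=\partial h$, then $\Lambda h=0$, so $h$ is constant and $u=0$. Hence $\varphi_R$ is injective.

Finally, the cokernel of $\bar\mu$ is $\Z^R_0/\mu(Z)$, and we claim that the inclusion $\Z^R_0\subset\Z^P_=$ identifies it with $A$. Because $G_R$ is connected, any integer vector on $E\cup V$ with equal sums over the two classes is the restriction of some $\mu(u)$. So $\Z^R_0$ maps onto $A$. An element $\mu(u)$ lies in $\Z^R_0$ exactly when $u\in Z$, which identifies the kernel.
\end{proof}

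For $g=0$ this says that all three sandpile groups are isomorphic to $A$, cf.\ \cite{bm,klt}. In general we have the following.

\begin{cor}
The order of $A$ divides each of $\rho_R$, $\rho_E$, and $\rho_V$. For any prime $\ell$, the $\ell$-ranks of the three sandpile groups differ by at most $2g$.
\end{cor}

\subsection{The homological formula}
Theorem \ref{thm:exact} expresses three values of $F$ as determinants. The same is true for the whole polynomial.

\begin{thm}\label{thm:pencil}
For suitably oriented bases of $N$ and $H_1(\Sigma;\Z)$,
\[F(x,y,z)=|A|\cdot\det(y\,\varphi_R-x\,\varphi_E).\]
\end{thm}

\begin{proof}
Put $(x,y,z)=(1,t,-1-t)$ and work over the principal ideal domain $\mathscr R=\Q[t,t^{-1},(1+t)^{-1}]$, in which $x$, $y$, and $z$ are units. Let $C$ be the module of $1$-chains of the trinity modulo the boundaries of white triangles, and let $C'\subset C$ be the kernel of $\partial$. Then $H_1(\Sigma;\mathscr R)$ is the quotient of $C'$ by the boundaries of black triangles.

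Define $\psi\colon C\to\mathscr R^W$ by sending $\varepsilon^R_w$, $\varepsilon^E_w$, and $\varepsilon^V_w$ to $xw$, $yw$, and $zw$, respectively. This is well defined because $x+y+z=0$. The map is onto, and its kernel is freely generated by the elements $s_w=y\varepsilon^R_w-x\varepsilon^E_w$. We have
\[\partial s_w=-\big(x\,r(w)+y\,e(w)+z\,v(w)\big).\]
So on $\ker\psi$, the boundary map is $\mu$ followed by a rescaling of the three colors by units. This has two consequences.
\begin{enumerate}[(a)]
\item\label{a} $\ker\psi\cap C'$ consists of the chains $\sum_w u_ws_w$ with $u\in N\otimes\mathscr R$. Such a chain represents the class $(y\varphi_R-x\varphi_E)u$.
\item\label{b} Since $A$ is finite, $\partial(\ker\psi)$ consists of all $0$-chains whose three color sums form a multiple of $(x,y,z)$.
\end{enumerate}

Next we show that $\psi(C')=\mathscr R^W_0$. Let the coefficients of a $1$-chain $c$ have the sums $\alpha$, $\beta$, and $\gamma$ over the red, emerald, and violet edges. Then the entries of $\psi(c)$ add up to $x\alpha+y\beta+z\gamma$, and the color sums of $\partial c$ are
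\[(\beta-\gamma,\ \gamma-\alpha,\ \alpha-\beta).\]
This triple is a multiple of $(x,y,z)$ if and only if $x\alpha+y\beta+z\gamma=0$. In particular $\psi(C')\subset\mathscr R^W_0$. Conversely if $\psi(c)\in\mathscr R^W_0$, then by \eqref{b} we may correct $c$ by an element of $\ker\psi$ so that it becomes a cycle.

For a black triangle $b$ we have $\psi(\partial b)=-\mathscr K^{\mathsf T}b$. Together with \eqref{a}, this shows that $\psi$ induces an isomorphism
\[H_1(\Sigma;\mathscr R)\big/\im(y\varphi_R-x\varphi_E)\ \cong\ \mathscr R^W_0\big/\im\mathscr K^{\mathsf T}.\]
The module on the right is presented by $\mathscr K^{\mathsf T}$ with one row and one column removed. Comparing the orders of the two modules, we see that $\det(t\varphi_R-\varphi_E)$ and $F(1,t,-1-t)$ agree up to a unit of $\mathscr R$.

Neither polynomial vanishes at $t=0$ or at $t=-1$. For the first this follows from \eqref{eq:sum} and Theorem \ref{thm:exact}, and for the second from Theorem \ref{thm:main}. So the unit is a constant. The leading coefficients are $\pm\rho_R/|A|$ and $\rho_R$, which determines the constant up to sign.
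\end{proof}

\section{Determinant formulas}\label{sec:berman}

Fix an emerald point $e_0$ and a violet point $v_0$. Let $M$ be the adjacency matrix whose rows are indexed by $P\setminus\{e_0,v_0\}$ and whose columns are indexed by $W$. By \eqref{eq:euler} its size is $(n-2g)\times n$. As forgetting two coordinates identifies $\Z^P_=$ with $\Z^{P\setminus\{e_0,v_0\}}$, it is a matrix of $\mu$. On the sphere it is square and $|\det M|=|A|=\rho_R$, which is a form of Berman's theorem \cite{berman}. In general, the relevant quantity is $\det(MM^{\mathsf T})$, the sum of the squares of the maximal minors.

\begin{lemma}\label{lem:gram}
Let $\delta$ be the Gram determinant of $N$ in the standard inner product of $\Z^W$. Then $\det(MM^{\mathsf T})=|A|^2\delta$.
\end{lemma}

\begin{proof}
The rows of $M$ generate a sublattice of index $|A|$ in $N^\perp\cap\Z^W$, as can be seen from the Smith normal form. A primitive sublattice of $\Z^W$ has the same Gram determinant as its orthogonal complement.
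\end{proof}

The inner product is related to the intersection form of $\Sigma$ as follows.

\begin{lemma}\label{lem:bilinear}
For all $u\in N$ we have $\varphi_Ru\cdot\varphi_Eu=\frac12\sum_wu_w^2$.
\end{lemma}

\begin{proof}
The red and the emerald cycle of $u$ meet only at violet points. Around such a point, list the white triangles in the positive direction and let $u_1,\ldots,u_k$ be the corresponding entries of $u$. In the $i$th triangle we pass first the emerald edge, which carries the outward flow $u_i$, and then the red edge, which carries the outward flow $-u_i$.

The local intersection number is the sum of the products of outward flows, over the pairs in which the red edge precedes the emerald one. (By bilinearity it is enough to check this rule for two arcs through the point.) Since $\sum_i u_i=0$, the result is
\[-\sum_{i<j}u_iu_j=\frac12\sum_iu_i^2.\]
Now add over the violet points.
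\end{proof}

\begin{thm}\label{thm:berman}
For any trinity and any two real points of the plane $x+y+z=0$,
\[F(x,y,z)\,F(x',y',z')\ \ge\ \left(\frac{xy'-x'y}2\right)^{2g}\det(MM^{\mathsf T}).\]
In particular $\rho_R\rho_E\ge4^{-g}\det(MM^{\mathsf T})$. On the torus we have the identity
\begin{equation}\label{eq:heron}
2(\rho_R\rho_E+\rho_E\rho_V+\rho_V\rho_R)-\rho_R^2-\rho_E^2-\rho_V^2=\det(MM^{\mathsf T}).
\end{equation}
That is, the triangle of Corollary \ref{cor:triangle} has area $\frac14\sqrt{\det(MM^{\mathsf T})}$.
\end{thm}

\begin{proof}
Consider the bilinear form
\[\beta(u,u')=(y\varphi_R-x\varphi_E)u\cdot(y'\varphi_R-x'\varphi_E)u'\]
on $N\otimes\R$. The intersection form has determinant $1$, so Theorem \ref{thm:pencil} gives
\[|A|^2\det\beta=F(x,y,z)F(x',y',z').\]
By Lemma \ref{lem:bilinear}, the symmetric part of $\beta$ is $\frac12(xy'-x'y)$ times the standard inner product. Adding a skew-symmetric matrix to a definite symmetric matrix of even size does not decrease the determinant, because $\det(1+S)\ge1$ for real skew-symmetric $S$. The inequality now follows from Lemma \ref{lem:gram}. (It is trivial when $xy'=x'y$ and $g>0$.)

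Let now $g=1$, let $u_1,u_2$ be the basis of $N$ used in Theorem \ref{thm:pencil}, and let $\beta_{ij}=\varphi_Ru_i\cdot\varphi_Eu_j$. We may assume that the basis of $H_1(\Sigma;\Z)$ is symplectic. Then the numbers $d_c=\varphi_cu_1\cdot\varphi_cu_2$ satisfy $|A|d_c=\rho_c$. From \eqref{eq:sum} we get
\[d_V=d_R+d_E+\beta_{12}-\beta_{21}.\]
Splitting the matrix $(\beta_{ij})$ into its symmetric and skew parts gives
\[d_Rd_E=\det(\beta_{ij})=\frac\delta4+\frac{(\beta_{12}-\beta_{21})^2}4.\]
Hence $4d_Rd_E-(d_V-d_R-d_E)^2=\delta$. Multiplying by $|A|^2$ yields \eqref{eq:heron}, and the last claim is Heron's formula.
\end{proof}

\begin{ex}
In Example \ref{ex:k33}, the points are the lines in three of the four parallel classes of the affine plane $\Z_3\times\Z_3$. The lattice $N$ consists of the functions with zero sum that are constant along the lines of the fourth class. So $\delta=27$, while $A\cong\Z_3$ and $K_R\cong\Z_3\times\Z_3$. Both sides of \eqref{eq:heron} equal $243$.
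\end{ex}

\section{Hypertrees and knots}\label{sec:hyper}

\subsection{Hypertrees and arborescences}
View $G_V$ as a hypergraph with the vertex set $R$ and the hyperedge set $E$. For $E'\subset E$, let $\bigcup E'\subset R$ be its set of neighbors and let $c(E')$ be the number of components of the subgraph of $G_V$ induced by $E'$ and its neighbors. By \cite[Theorem 3.4]{kalman}, the \emph{hypertrees} are the non-negative integer vectors $f$ on $E$ with
\begin{equation}\label{eq:hypertree}
\sum_{e\in E}f(e)=|R|-1\quad\text{and}\quad\sum_{e\in E'}f(e)\le\Big|\bigcup E'\Big|-c(E')\quad\text{for all }E'\subset E.
\end{equation}
Postnikov \cite{post} proved that their number, $h(G_V)$, is unchanged if $R$ and $E$ trade roles.

By \eqref{eq:rprime}, the arcs of $G_R^*$ are partitioned into closed walks $C_e$, $e\in E$, where $C_e$ visits the neighbors of $e$. The \emph{distribution} of a set of arcs records how many of them belong to each $C_e$. On the sphere, hypertrees and arborescences are equinumerous \cite[Theorem 10.1]{kalman}. One half of that result survives in general. The proof is a wall-crossing argument of the kind used in \cite{kmp}.

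\begin{prop}
In any trinity, the distributions of the arborescences of $G_R^*$ are exactly the hypertrees above. Consequently $h(G_V)\le\min\{\rho_R,\rho_E\}$.
\end{prop}

\begin{proof}
The right hand side of the inequality in \eqref{eq:hypertree} is the rank of $\bigcup_{e\in E'}C_e$ in the cycle matroid of $G_R^*$. So by Rado's theorem on independent transversals, the hypertrees are exactly the distributions of spanning trees, with directions ignored.

Assign the vector $r-s\in\R^R_0$ to each arc $r\to s$. Call $\xi\in\R^R_0$ generic if its sum $\xi(X)$ is non-zero for all non-empty proper subsets $X\subset R$. Let $m_\xi(f)$ be the number of spanning trees with distribution $f$ whose vectors have $\xi$ as a positive combination.

Suppose that $\xi$ crosses a single wall $\xi(X)=0$. The trees that are lost consist of a forest, spanning $X$ and its complement separately, and one arc that crosses the cut in a certain direction. The trees gained consist of the same forests and one arc that crosses in the opposite direction. Each $C_e$ leaves $X$ as many times as it enters it, so $m_\xi(f)$ does not change.

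Hence $m_\xi(f)$ is independent of $\xi$. It is positive for a hypertree $f$, as we see by choosing $\xi$ in the cone of a tree with distribution $f$. If we choose $\xi$ to be positive at all points but the root, then the trees counted are the arborescences. This proves the first claim and $h(G_V)\le\rho_R$. The other bound follows by symmetry and Postnikov's theorem.
\end{proof}

The inequality can be strict: in Example \ref{ex:k33} there are six hypertrees and nine arborescences.

\subsection{Special alternating links}
Let $G$ be a connected plane bipartite graph with color classes $R$ and $E$ and edge set $W$. Let $\sigma$ and $\pi$ be the permutations that rotate each edge counterclockwise about its endpoint in $R$ and in $E$, respectively. The pair $(\pi,\sigma^{-1})$ defines Tutte's trinity on the sphere.

The pair $(\pi,\sigma)$ defines another trinity, in which the rotation is reversed at the vertices of one color class. This reversal is the effect of putting a half twist in every edge. So the underlying surface is the standard Seifert surface of the special alternating link $L_G$, capped off with disks, and the violet points are the components of the link. We call this the \emph{Seifert trinity} of $G$.

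We use Crowell's formula \cite{crowell}, in the form that it takes for special alternating links \cite{hmv}. It says that $\Delta_{L_G}(-t)$ is, up to a factor $\pm t^k$, the total weight of the arborescences of the directed medial graph of $G$. Here the arcs $w\to\pi w$ have weight $1$ and the arcs $w\to\sigma w$ have weight $t$. This is the graph $\Gamma$ of \eqref{eq:arbor}, so Theorem \ref{thm:main} yields the following.

\begin{thm}
Let $L_G$ have $m$ components and let $F$ be the polynomial of the Seifert trinity of $G$. Then, up to a factor $\pm t^k$,
\[\Delta_{L_G}(t)=(t-1)^{m-1}F(1,-t,t-1).\]
\end{thm}

Several known facts are thus values of one form. The graph $G_R^*$ depends only on $\pi$ and on the orbits of $\sigma$, so it is the same in the two trinities of $G$. Hence the extreme coefficients $\rho_R=\rho_E$ of $\Delta_{L_G}$ count the hypertrees of $G$, cf.\ \cite{ms,jkr}. The value $\rho_V$, taken at $t=1$, is Hosokawa's linking determinant \cite{hos}. For the trefoil the Seifert trinity has three points and lies on the torus, and $F=x^2+xy+y^2$.

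\subsection{Summary and two final notes}
A trinity of genus $g$ carries a finite group $A$ and a positive definite form $F$ of degree $2g$. The three sandpile groups map onto $A$, with kernels that are quotients of $H_1(\Sigma;\Z)$. Their orders are three values of $F$, and they bound the numbers of hypertrees from above.

Our first note concerns the converse. We do not know which definite forms occur as trinity polynomials, not even whether all shapes of triangles can be approximated on the torus. We also do not know whether, on the torus, $h(G_V)$ is at least a constant multiple of $\min\{\rho_R,\rho_E\}$.

The second note explains why the construction does not cover all alternating links. A trinity polynomial has no real zeros, whereas the Alexander polynomial $t^2-3t+1$ of the figure-eight knot has two. An approach to Fox's conjecture along these lines would therefore need a structure more general than a trinity.

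\begin{thebibliography}{99}

\bibitem{berman} K. A. Berman, \emph{A proof of Tutte's trinity theorem and a new determinant formula}, SIAM J. Algebraic Discrete Methods \textbf{1} (1980), 64--69.

\bibitem{bm} S. R. Blackburn and T. A. McCourt, \emph{Triangulations of the sphere, bitrades and abelian groups}, Combinatorica \textbf{34} (2014), 527--546.

\bibitem{cw} N. J. Cavenagh and I. M. Wanless, \emph{Latin trades in groups defined on planar triangulations}, J. Algebraic Combin. \textbf{30} (2009), 323--347.

\bibitem{cfhkt} D. Cimasoni, L. Ferretti, M. Harper, B.-M. Kohli, and G. Tahar, \emph{On the Fox, Stoimenow and Hirasawa--Murasugi conjectures}, arXiv:2612.39215.

\bibitem{crowell} R. Crowell, \emph{Genus of alternating link types}, Ann. of Math. \textbf{69} (1959), 258--275.

\bibitem{dn} I. A. Dynnikov and S. P. Novikov, \emph{Geometry of the triangle equation on two-manifolds}, Mosc. Math. J. \textbf{3} (2003), 419--438.

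\bibitem{hmv} E. S. Hafner, K. M\'esz\'aros, and A. Vidinas, \emph{Log-concavity of the Alexander polynomial}, Int. Math. Res. Not. (2024).

\bibitem{hos} F. Hosokawa, \emph{On $\nabla$-polynomials of links}, Osaka Math. J. \textbf{10} (1958), 273--282.

\bibitem{jkr} A. Juh\'asz, T. K\'alm\'an, and J. Rasmussen, \emph{Sutured Floer homology and hypergraphs}, Math. Res. Lett. \textbf{19} (2012), 1309--1328.

\bibitem{kalman} T. K\'alm\'an, \emph{A version of Tutte's polynomial for hypergraphs}, Adv. Math. \textbf{244} (2013), 823--873; arXiv:1103.1057.

\bibitem{klt} T. K\'alm\'an, S. Lee, and L. T\'othm\'er\'esz, \emph{The sandpile group of a trinity and a canonical definition for the planar Bernardi action}, Combinatorica \textbf{42} (2022).

\bibitem{kmp} T. K\'alm\'an, K. M\'esz\'aros, and A. Postnikov, \emph{Polynomial invariants for flat arrangements}, preprint (2025).

\bibitem{mmn} C. Merino, I. Moffatt, and S. Noble, \emph{The critical group of a combinatorial map}, preprint (2023).

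\bibitem{ms} K. Murasugi and A. Stoimenow, \emph{The Alexander polynomial of planar even valence graphs}, Adv. in Appl. Math. \textbf{31} (2003), 440--462.

\bibitem{post} A. Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. (2009), 1026--1106.

\bibitem{tutte} W. T. Tutte, \emph{The dissection of equilateral triangles into equilateral triangles}, Proc. Cambridge Philos. Soc. \textbf{44} (1948), 463--482.

\end{thebibliography}

\end{document}
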